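\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\mathbf{e}}
\def\one{\mathbf{1}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title{Cyclotomic Coefficients: Jumps and Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan has conjectured that if $p<q<r$ are odd primes and all coefficients of
the cyclotomic polynomial $\Phi_{pqr}$ lie in $\{-1,0,1\}$, then $q$ or $r$ is
congruent to $\pm1$ modulo $p$. We prove this for all but $O(p^{39/20})$ of the
$(p-1)^2$ pairs of residue classes of $q$ and $r$ modulo $p$. If $r$ is at
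distance at least $p$ from the multiples of $q$, we obtain an explicit necessary
condition which leaves only $O(p\log p)$ pairs. Both results come from a local
obstruction to flatness that involves the jumps of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$
\Phi_n(T)=\sum_{j=0}^{\varphi(n)}a_n(j)T^j
$$
be the $n$th cyclotomic polynomial. It is called {\it flat\/} if $|a_n(j)|\le1$
for every $j$. This always holds when $n$ has at most two odd prime factors, so
the first question is which {\it ternary\/} polynomials $\Phi_{pqr}$, with odd
primes $p<q<r$, are flat.

Beiter~\cite{Bei} answered this for $p=3$, and Bachman~\cite{Bac1} found flat
examples for every $p$. Kaplan~\cite{Kap1} showed that $r\equiv\pm1\pmod{pq}$ is
sufficient, and Elder~\cite{Eld} established a further family predicted by
Broadhurst. In the opposite direction there is {\it Kaplan's conjecture\/},
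see~\cite{Eld,Kap1}:
\begin{equation}
\label{eq:Kap}
\Phi_{pqr}\ \text{is flat}\quad\Longrightarrow\quad
q\equiv\pm1\ \text{ or }\ r\equiv\pm1\pmod p.
\end{equation}
It is also implied by Broadhurst's conjectural classification, recorded
in~\cite{Kap2}. For general $p$, the earlier results towards~\eqref{eq:Kap} that
we know of concern special families, mostly with $r$ in prescribed classes
modulo $pq$; see~\cite{Bac3,BaMo,Ji,Zha} and the survey~\cite{San}.

Here we exclude entire residue classes modulo $p$. Let $\cF_p$ be the set of
pairs $(q\bmod p,\ r\bmod p)$ that arise from flat polynomials $\Phi_{pqr}$ with
$p<q<r$. Kaplan's family gives $\#\cF_p\ge2p-2$, while~\eqref{eq:Kap} predicts
$\#\cF_p\le4p-8$. To our knowledge, even $\#\cF_p=o(p^2)$ has not been known. We
prove that
$$
\#\cF_p\ll p^{39/20},
$$
and that only $O(p\log p)$ explicitly given pairs can occur unless $r$ is at
distance less than $p$ from a multiple of $q$. We do not prove~\eqref{eq:Kap} in
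full; Section~\ref{recap} says what remains.

Our main tool is the sequence of {\it jumps\/} $a_n(j)-a_n(j-1)$, studied by
Gallot and Moree~\cite{GaMo}, Bzd{\c e}ga~\cite{Bzd2}, and Camburu, Ciolan, Luca,
Moree and Shparlinski~\cite{CCLMS}. A ternary coefficient is a sum of $p$
oscillating terms and is hard to evaluate. Its differences with steps $1$, $pq$
and $pr$ have short formulas. We show that flatness forbids certain combinations
of these differences, and then construct such combinations. In this way we find
a coefficient of absolute value at least $2$ without evaluating it.

Throughout, $k_m^*$ is the inverse of $k$ modulo $m$, $\{x\}$ is the fractional
part of $x$, $\|x\|$ is the distance from $x$ to $\Z$, and $\e(x)=\exp(2\pi ix)$.
Intervals are also read as arcs of $\R/\Z$, and $\one_I$ is the indicator
function of the arc $I$. Squares have sides parallel to the axes. All constants
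implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute.

\section{Differences of the coefficients}
\label{sec:diff}

\subsection{Definitions and background}

Let $n=pqr$. For $r>q>p$, the set of coefficients of $\Phi_{pqr}$ depends only on
$p$, $q$ and $r\bmod pq$, see~\cite[Theorem~3]{Bac2} and~\cite{Kap1}. By
Dirichlet's theorem we may therefore assume that $r>pq$. The present section,
however, treats $q$ and $r$ symmetrically.

We use the coordinates of~\cite{Bac2,Bzd1,Bzd2}. Define homomorphisms
$\Z\to\R/\Z$ by
$$
X(j)=\frac{j(qr)_p^*}{p},\qquad Y(j)=\frac{j(pr)_q^*}{q},\qquad
Z(j)=\frac{j(pq)_r^*}{r}.
$$
Their sum is $j/n$ modulo $1$, so
$$
F(j)=\{X(j)\}+\{Y(j)\}+\{Z(j)\}-j/n
$$
is an integer. Put $P=(F-1)(F-2)/2$, and write $\nabla_dg(j)=g(j)-g(j-d)$ for a
function $g$ on $\Z$. We have
\begin{equation}
\label{eq:Phi}
\Phi_n(T)=\frac{(1-T^n)(1+T+\cdots+T^{p-1})(1-T^q)(1-T^r)}
{(1-T^{qr})(1-T^{pr})(1-T^{pq})}.
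\end{equation}
If $-(p+q+r)\le j<n$, then $F(j)\in\{0,1,2\}$. In this range $j$ is a nonnegative
integer combination of $qr$, $pr$, $pq$ exactly when $F(j)=0$, and then in only
one way. Hence $P(j)$ counts such combinations, and
\begin{equation}
\label{eq:a}
a_n(j)=\sum_{m=0}^{p-1}\nabla_q\nabla_rP(j-m)
\end{equation}
for $0\le j<n$. Replacing $j$ by $j+n$ changes the right side by
$-\sum_m\nabla_q\nabla_rF(j-m)$. This is zero, because $\nabla_q\nabla_r$
annihilates $\{Y\}$, $\{Z\}$ and $j/n$, while $\sum_m\{X(j-m)\}$ is constant. We
extend $a_n$ with period $n$, so that~\eqref{eq:a} holds for all $j\in\Z$.

Choose $p_0=\iota p$ with $\iota=\pm1$, $q_0=\pm q$ and $r_0=\pm r$ such that
$$
\alpha=\{X(r_0)\},\qquad\gamma=\{X(q_0)\},\qquad\omega=\{Y(p_0)\}
$$
lie in $(0,1/2)$. Thus $\alpha=\|q_p^*/p\|$ and $\gamma=\|r_p^*/p\|$. The values
of $(X,Y,Z)$ at $p_0$, $q_0$, $r_0$ are respectively
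$$
(0,\omega,-\omega'),\qquad(\gamma,0,-\gamma'),\qquad(\alpha,-\alpha',0),
$$
where $\alpha'=\alpha-r_0/n$, $\gamma'=\gamma-q_0/n$ and $\omega'=\omega-p_0/n$.
These numbers also lie in $(0,1/2)$, and they differ from $\alpha$, $\gamma$,
$\omega$ by less than $p^{-2}$. We work with
$$
f(j)=\sum_{m=0}^{p-1}\nabla_{q_0}\nabla_{r_0}P(j-\iota m).
$$
Since $\nabla_{-d}g(j)=-\nabla_dg(j+d)$, the function $f$ is a translate of
$\pm a_n$. So $\Phi_n$ is flat if and only if $|f(j)|\le1$ for all $j$.

\subsection{Explicit formulas}

Put
\begin{equation}
\label{eq:bc}
\begin{split}
b(j)&=F(j-r_0)-F(j)=\one_{[0,\alpha)}(X(j))-\one_{[-\alpha',0)}(Y(j)),\\
c(j)&=F(j-q_0)-F(j)=\one_{[0,\gamma)}(X(j))-\one_{[-\gamma',0)}(Z(j)),
\end{split}
\end{equation}
and for $0\le m<p$ let
$$
\cS_m=\{\iota m,\ \iota m+r_0\}\mand\cT_m=\{\iota m,\ \iota m+q_0\}.
$$
We call the $4p$ numbers $s=\iota m+e_2q_0+e_3r_0$, with $0\le m<p$ and
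$e_2,e_3\in\{0,1\}$, the {\it sources\/}, and set $\varepsilon_s=(-1)^{e_2+e_3}$.
The first two formulas below are versions of~\cite[Lemmas~7 and~8]{Bac2}.

\begin{lemma}
\label{lem:diff}
We have
$$
\nabla_{pq}f(j)=\sum_{\substack{t\in\bigcup\cT_m\\ r\mid j-t}}\varepsilon_t\,b(j-t),
\qquad
\nabla_{pr}f(j)=\sum_{\substack{s\in\bigcup\cS_m\\ q\mid j-s}}\varepsilon_s\,c(j-s).
$$
Moreover, $D(j)=\nabla_{qr}\nabla_{pr}f(j)$ is the sum of $\varepsilon_s$ over
the sources $s\equiv j\pmod{pq}$.
\end{lemma}

\begin{proof}
The difference $F(j-pq)-F(j)$ is $1$ if $r\mid j$ and $0$ otherwise. So
$\nabla_{pq}P(j)$ is $1-F(j)$ if $r\mid j$ and $0$ otherwise. Applying
$\nabla_{r_0}$ gives the first formula, and the second is analogous. In the same
way, $\nabla_{qr}\nabla_{pr}P$ is the indicator function of the multiples
of~$pq$.
\end{proof}

Next we put Bzd{\c e}ga's criterion for jumps~\cite{Bzd2} in closed form. Write
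$\Delta=\nabla_\iota f$. For a point $(X,Y,Z)$ let
\begin{align*}
u_1&=\one_{[0,\omega)}(Y),& u_2&=\one_{[0,\omega)}(Y+\alpha'),& U&=\one_{[-\alpha',0)}(Y),\\
v_1&=\one_{[-\omega',0)}(Z),& v_2&=\one_{[-\omega',0)}(Z+\gamma'),& V&=\one_{[-\gamma',0)}(Z).
\end{align*}

\begin{lemma}
\label{lem:jump}
With $(X,Y,Z)=(X(j),Y(j),Z(j))$ we have
\begin{equation}
\label{eq:Delta}
\begin{split}
\Delta(j)={}&u_1\one_{[0,\gamma)}(X)-u_2\one_{[\alpha,\alpha+\gamma)}(X)\\
&-v_1\one_{[0,\alpha)}(X)+v_2\one_{[\gamma,\alpha+\gamma)}(X)\\
&+(u_2-u_1)V+(v_1-v_2)(U+u_1-u_2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By telescoping, $\Delta=\nabla_{p_0}\nabla_{q_0}\nabla_{r_0}P$. Each of $X$, $Y$,
$Z$ is invariant under one of the three shifts. Hence for $e_i\in\{0,1\}$,
\begin{multline*}
F(j-e_1p_0-e_2q_0-e_3r_0)\\
=F(j)+\sum_{i=1}^3\lambda_ie_i+\kappa_1e_2e_3+\kappa_2e_1e_3+\kappa_3e_1e_2,
\end{multline*}
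where
\begin{gather*}
\lambda_1=u_1-v_1,\qquad\lambda_2=\one_{[0,\gamma)}(X)-V,\qquad
\lambda_3=\one_{[0,\alpha)}(X)-U,\\
\kappa_1=\one_{[\alpha,\alpha+\gamma)}(X)-\one_{[0,\gamma)}(X)
=\one_{[\gamma,\alpha+\gamma)}(X)-\one_{[0,\alpha)}(X),\\
\kappa_2=u_2-u_1,\qquad\kappa_3=v_1-v_2.
\end{gather*}
After reduction by $e_i^2=e_i$, the coefficient of $e_1e_2e_3$ in $P$ equals
$-\Delta(j)$. Therefore
$$
-\Delta(j)=\sum_i\lambda_i\kappa_i+\sum_{i<k}\kappa_i\kappa_k
=\kappa_1(u_2-v_2)+\kappa_2\lambda_2+\kappa_3(\lambda_3+\kappa_2).
$$
Using the first form of $\kappa_1$ with $u_2$ and the second with $v_2$, we
obtain~\eqref{eq:Delta}.
\end{proof}

\section{A necessary condition for flatness}

\subsection{Main result}

In this section we assume that
\begin{equation}
\label{eq:sep}
r\not\equiv w\pmod q\qquad\text{for all integers $w$ with } |w|<p.
\end{equation}
For $q>2p$ this excludes $2p-2$ of the $q-1$ reduced classes modulo $q$. For
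$q<2p$ it excludes all of them.

\begin{theorem}
\label{thm:nec}
Let $p<q<r$ be odd primes satisfying~\eqref{eq:sep}. If $\Phi_{pqr}$ is flat,
then
\begin{equation}
\label{eq:nec}
\left\|\frac{2q_p^*}{p}\right\|\cdot\left\|\frac{2r_p^*}{p}\right\|\le\frac{1200}{p}.
\end{equation}
\end{theorem}

For comparison, the conclusion of~\eqref{eq:Kap} makes one of the two factors at
most $2/p$. There are $O(p\log p)$ pairs of positive integers with product at
most $1200p$, so we obtain the following.

\begin{cor}
\label{cor:log}
The flat polynomials $\Phi_{pqr}$ with $p<q<r$ satisfying~\eqref{eq:sep} give
rise to $O(p\log p)$ pairs $(q\bmod p,\ r\bmod p)$.
\end{cor}

\subsection{Preparations}

By~\eqref{eq:sep}, the $2p$ elements of $\bigcup\cS_m$ are distinct modulo $q$.
Since $r>pq$, those of $\bigcup\cT_m$ are distinct modulo $r$. A {\it crossing\/}
is a triple $(j,s,t)$ with
$$
s\in\cS_m,\quad t\in\cT_k,\quad 1\le m,k<p,\quad m\ne k,\quad
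q\mid j-s,\quad r\mid j-t.
$$
Thus $Y(j)=Y(s)$ and $Z(j)=Z(t)$, while $X(j)$ can be any multiple of $1/p$.
Indices at which both $\nabla_{pq}f$ and $\nabla_{pr}f$ are nonzero are used by
Bachman~\cite{Bac3} to locate extreme coefficients. We compare two adjacent such
indices.

\begin{lemma}
\label{lem:cross}
Let $(j,s,t)$ be a crossing.
\begin{itemize}
\item[(i)] If $\Phi_n$ is flat, then $b(j-t)\,c(j-s)\,\Delta(j)=0$.
\item[(ii)] For some $j^*\equiv j\pmod{qr}$, the numbers $b(j^*-t)$, $c(j^*-s)$
and $\Delta(j^*)$ all vanish.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $E=\varepsilon_tb(j-t)$ and $G=\varepsilon_sc(j-s)$ are both
$\pm1$. Since $s$ is not congruent modulo $q$ to an element of $\cS_k$, we have
$Y(j-t)\ne0,-\alpha'$, and so $b(j-pr-t)=b(j-t)$. By Lemma~\ref{lem:diff}, the
values of $f$ at $j$, $j-pq$, $j-pr$, $j-pq-pr$ are
$$
f(j),\qquad f(j)-E,\qquad f(j)-G,\qquad f(j)-E-G.
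$$
They lie in $\{-1,0,1\}$ only if $f(j)=(E+G)/2$. The same argument applies to
$(j-\iota,s-\iota,t-\iota)$, with the same $E$ and $G$, because
$s-\iota\in\cS_{m-1}$ and $t-\iota\in\cT_{k-1}$. Hence $\Delta(j)=0$.

(ii) We have $f(j)=\pm a_n(j+h)$, where translation by $h$ takes the four sources
of index $k$ to $i$, $i+q$, $i+r$, $i+q+r$ for some $0\le i<p$. Let $j_1$ be the
least nonnegative residue of $j+h$ modulo $qr$. Then $j_1\equiv i$ or
$i+q\pmod r$, so $j_1\ne qr-1$. If $j_1<r$, then $j+h\equiv i\pmod q$, and $s$ is
congruent modulo $q$ to an element of $\cS_k$, which is impossible. Thus
$r\le j_1\le qr-2$.

Put $j^*=j_1-qr-h$. The function $a_n$ vanishes on $(\varphi(n)-n,0)$, and
$\varphi(n)-n<r-qr-pr$. So $f$ vanishes at $j^*$, $j^*\pm1$, $j^*-pq$ and
$j^*-pr$, and the claim follows from Lemma~\ref{lem:diff}.
\end{proof}

The statement of Lemma~\ref{lem:cross} is symmetric in $q$ and $r$, and its proof
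works for any signs of $p_0$, $q_0$, $r_0$. For the rest of this section we may
thus interchange $q$ and $r$, giving up the assumption $q<r$, and suppose that
$\alpha\le\gamma$. Condition~\eqref{eq:sep} remains true.

\begin{lemma}
\label{lem:line}
Suppose that some crossing $(j,s,t)$ satisfies $Y(j-t)\in(-\alpha',0)$, has
$u_1\ne u_2$, and has a representative of $Z(j)$ with $-\gamma'<Z(j)<-\omega'$.
Then $\Phi_n$ is not flat.
\end{lemma}

\begin{proof}
Keep $s$ and $t$ fixed, and let $X(j)$ run through the $p$ multiples of $1/p$.
Here $v_1=v_2=0$ and $V=1$. By~\eqref{eq:Delta}, the zeros of $\Delta(j)$ form an
arc $I$ of $p\gamma$ consecutive points. By~\eqref{eq:bc}, the zeros of $b(j-t)$
form an arc $I'$ of $p\alpha$ points, and $c(j-s)\ne0$ exactly on an arc $J$ of
$p\gamma$ or $p-p\gamma$ points.

By Lemma~\ref{lem:cross}(ii), some point lies in $I\cap I'$ but not in $J$. The
arc $I\cup I'$ has fewer than $p$ points, and deleting this point leaves two
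separated arcs, each with fewer than $p\gamma$ points. So
$J\not\subseteq I\cup I'$, and Lemma~\ref{lem:cross}(i) shows that $\Phi_n$ is
not flat.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}

Put $A=\|2\alpha\|$ and $C=\|2\gamma\|$, and suppose that $AC>1200/p$. We show
that $\Phi_n$ is not flat. Note that $A,C>2400/p$ and
$$
A/2\le\alpha\le(1-A)/2,\qquad C/2\le\gamma\le(1-C)/2.
$$
By Minkowski's linear forms theorem, there is an integer $d$ with
$1\le d\le400/(AC)<p/3$ such that $Y(\iota d)$ and $Z(\iota d)$ have
representatives $y$ and $z$ with $|y|<A/20$ and $|z|<C/20$. Both are nonzero. The
number
$$
x=-y-z+\iota d/n
$$
represents $X(\iota d)$, so it is a nonzero multiple of $1/p$, and
$|x|<(A+C)/19$. We shall use
\begin{equation}
\label{eq:small}
\begin{gathered}
|y|<\alpha/10,\qquad|z|<\gamma/10,\qquad|x|<\gamma/4,\\
\alpha'+3|y|<1/2,\qquad\gamma'+3|z|<1/2,\qquad\alpha+\gamma+3|x|<1.
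\end{gathered}
\end{equation}

\subsubsection*{Case 1}
Assume that $z<0$ and $\omega'<2|z|$, or that $z>0$ and $\omega'<\gamma'-3z$.
Then for each $k\in\{2d,3d\}$ there is $t\in\cT_k$ with $-\gamma'<Z(t)<-\omega'$.
We choose $k$ and $s$ so that Lemma~\ref{lem:line} applies.

If $y>0$ and $3y<\omega$, take $k=2d$ and $s=3\iota d+r_0$. If $y<0$ and
$\alpha'+3y<\omega$, take $k=2d$ and $s=3\iota d$. In both cases
$Y(s-t)\in(-\alpha',0)$ and $(u_1,u_2)=(0,1)$.

Otherwise write $Y(\iota)=(\kappa+\omega)/p$ with $\kappa\in\Z$. Then
$p\nmid\kappa$, since $p\mid\kappa$ would give $0<y=d\omega/p<\omega/3$. For
either sign, choose $1\le m<p$ with $\kappa m/p\equiv\pm\alpha\pmod1$. Then
$$
Y(\iota m)\mp\alpha'=m\omega/p\pm(\alpha-\alpha')\in[0,\omega],
$$
because $|\alpha-\alpha'|=1/(pq)\le\omega/p$. The endpoints are excluded
by~\eqref{eq:sep}.

If $y>0$, so that $\omega\le3y$, take the upper sign, $s=\iota m+r_0$ and $k=3d$.
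Then $Y(s)\in(0,\omega)$ and $(u_1,u_2)=(1,0)$. If $y<0$, so that
$\omega\le\alpha'+3y$, take the lower sign, $s=\iota m$ and $k=2d$. Then
$Y(s)\in(-\alpha',\omega-\alpha')$ and $(u_1,u_2)=(0,1)$. In both cases
$Y(s-t)\in(-\alpha',0)$, which also shows that $m\ne k$.

\subsubsection*{Case 2}
Assume that $z<0$ and $\omega'\ge2|z|$, or that $z>0$ and $\omega'\ge\gamma'-3z$.
The table gives a crossing for each possibility. Its last column lists those of
$u_1,u_2,U,v_1,v_2,V$ that equal $1$. The others equal $0$, except that in row~2
the value of $u_2$ is immaterial.

\smallskip
\begin{center}
\footnotesize
\begin{tabular}{c|l|c|c|c|l}
&conditions&$s$&$t$&$X(j)$&equal to $1$\\ \hline
1&$z<0$, $y<0$&$\iota d+r_0$&$2\iota d$&$0$&$v_1,V$\\
2&$z<0$, $y>0$, $x<0$&$\iota d+r_0$&$2\iota d$&$2x$&$U,v_1,V$\\
3&$z<0$, $y>0$, $x>0$&$2\iota d+r_0$&$\iota d$&$\alpha+\gamma$&$u_2,U,v_1,V$\\
4&$z>0$, $y>0$&$2\iota d+r_0$&$\iota d$&$\alpha+\gamma+2x$&$u_2,U$\\
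5&$z>0$, $y<0$, $\omega>\alpha'+3y$&$3\iota d$&$2\iota d$&$\alpha+\gamma-1/p$&$u_2,U$\\
6&$z>0$, $y<0$, $\omega\le\alpha'+3y$&$2\iota d+r_0$&$3\iota d+q_0$&$0$&$v_1,V$
\end{tabular}
\end{center}
\smallskip

Apart from~\eqref{eq:small}, we need the following facts to verify the last
column and the next table.
\begin{itemize}
\item In row~1 we have $x>0$.
\item In row~3, $x\ge1/p$ gives $2y<2|z|-1/p<\omega$.
\item In row~4 we have $x<0$ and $\omega>\gamma/2>2y$.
\item In row~5, $x<|y|+p^{-2}$ gives $3x+1/p<\alpha$.
\item In row~6 we have $\alpha>\gamma/2$ and $x>-\gamma/9$, so $\alpha+2x>0$.
\end{itemize}
Now~\eqref{eq:bc} and~\eqref{eq:Delta} give these values.

\smallskip
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c|c}
&$(X,Y)(j-t)$&$(X,Z)(j-s)$&$b(j-t)$&$c(j-s)$&$\Delta(j)$\\ \hline
1&$(-2x,\,-y-\alpha')$&$(-\alpha-x,\,z)$&$-1$&$-1$&$-1$\\
2&$(0,\,-y-\alpha')$&$(x-\alpha,\,z)$&$1$&$-1$&$1$\\
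3&$(\alpha+\gamma-x,\,y-\alpha')$&$(\gamma-2x,\,-z)$&$-1$&$1$&$1$\\
4&$(\alpha+\gamma+x,\,y-\alpha')$&$(\gamma,\,-z)$&$-1$&$-1$&$-1$\\
5&$(\alpha+\gamma-\frac1p-2x,\,y)$&$(\alpha+\gamma-\frac1p-3x,\,-z)$&$-1$&$-1$&$-1$\\
6&$(-\gamma-3x,\,-y-\alpha')$&$(-\alpha-2x,\,z-\gamma')$&$-1$&$-1$&$-1$
\end{tabular}
\end{center}
\smallskip

In each row the last three entries are nonzero, so $\Phi_n$ is not flat by
Lemma~\ref{lem:cross}(i). \qed

\section{Almost all residue classes}

\subsection{Main result}

We now drop~\eqref{eq:sep}.

\begin{theorem}
\label{thm:all}
We have $\#\cF_p\ll p^{39/20}$. That is, for all but $O(p^{39/20})$ pairs of
reduced classes modulo $p$, no primes $r>q>p$ in these classes give a flat
polynomial $\Phi_{pqr}$.
\end{theorem}

Without~\eqref{eq:sep}, the terms of $\nabla_{pr}f$ in Lemma~\ref{lem:diff} can
cancel. We use the mixed difference $D$ instead. From now on $p<q$ and $r>pq$
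again.

\subsection{Preparations}

Call an integer $g$ a {\it node\/} if
$$
D(g)\ne0,\quad X(g)\notin\{0,\alpha,\gamma,\alpha+\gamma\},\quad
Y(g)\notin\{0,\omega,-\alpha',\omega-\alpha'\}.
$$
Say that $t$ {\it meets\/} $g$ if $t\in\cT_k$ for some $1\le k<p$ and
$$
b(g-t)\ne0,\qquad X(g-t)\notin\{0,\alpha\},\qquad Y(g-t)\notin\{0,-\alpha'\}.
$$
Consider the arcs
\begin{gather*}
\cI_+=(0,\,1-\gamma'-\omega'),\qquad\cI_-=(-\min\{\gamma',\omega'\},\,0),\\
\cI_0=(-\gamma'-\omega',\,-\max\{\gamma',\omega'\}),
\end{gather*}
and put
$$
\Delta_+(g)=u_1\one_{[0,\gamma)}(X(g))-u_2\one_{[\alpha,\alpha+\gamma)}(X(g)),
$$
with $u_1$ and $u_2$ evaluated at $Y(g)$.

\begin{lemma}
\label{lem:node}
Suppose that $\Phi_n$ is flat and that $t$ meets a node $g$. Then
$$
\Delta_+(g)=
\begin{cases}
0&\text{if }Z(t)\in\cI_+,\\
b(g)&\text{if }Z(t)\in\cI_-,\\
-b(g-p_0-q_0)&\text{if }Z(t)\in\cI_0.
\end{cases}
$$
\end{lemma}

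\begin{proof}
Take $j\equiv g\pmod{pq}$ with $j\equiv t\pmod r$, and let $i$ run through $j$,
$j-qr$, $j-pr$, $j-qr-pr$. These shifts lower $X$ by $1/p$ or $Y$ by $1/q$ and
leave $Z$ fixed. We have excluded the endpoints of all relevant arcs, so $b(i-t)$
and $\Delta(i)$ do not depend on~$i$.

Put $E=\varepsilon_tb(g-t)=\pm1$. By Lemma~\ref{lem:diff},
$\nabla_{pq}f(i)=\nabla_{pq}f(i-\iota)=E$. By flatness, $f(i)$ and $f(i-\iota)$
both lie in $\{0,E\}$. If their difference $\Delta(j)$ were nonzero, it would
determine $f(i)$. The four values $f(i)$ would then be equal, contrary to
$D(j)\ne0$. Hence $\Delta(j)=0$.

On the three arcs, $(v_1,v_2,V)$ equals $(0,0,0)$, $(1,0,1)$ and $(0,1,0)$,
respectively. Also $U+u_1-u_2=\one_{[\omega-\alpha',\omega)}(Y)$. The result now
follows from~\eqref{eq:Delta}.
\end{proof}

The next lemma is a standard quantitative form of Weyl's criterion.

\begin{lemma}
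\label{lem:Weyl}
If $N$ points $(y_m,z_m)$ of $(\R/\Z)^2$ avoid a square of side $\eta\le1/2$,
then there are integers $k,l\ll1/\eta$, not both zero, with
$$
\Bigl|\sum_m\e(ky_m+lz_m)\Bigr|\gg\eta^2N.
$$
\end{lemma}

\begin{proof}
We may centre the square at the origin. Let $J(y)=|\sum_{0\le h<L}\e(hy)|^2$ and
$$
H(y,z)=J(y)^2J(z)^2\left(\sin^2(\pi\eta/2)-\sin^2\pi y-\sin^2\pi z\right).
$$
This trigonometric polynomial has degree less than $2L$ in each variable, and it
is nonpositive outside the square. We have $\int J^2\asymp L^3$ and
$\int J^2\sin^2\pi y\le\int J=L$. So if $L$ is a large constant multiple of
$1/\eta$, then $\int H\gg\int|H|$. It remains to expand $\sum_mH(y_m,z_m)\le0$
into Fourier modes.
\end{proof}

Let $p$ be large and put
$$
\delta=p^{-1/20}.
$$
Through~\eqref{eq:bc}, we regard $b$ as a function of $(X,Y)\in(\R/\Z)^2$.

\begin{lemma}
\label{lem:geom}
Let $\delta\le\alpha\le1/2-\delta$.
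\begin{itemize}
\item[(i)] For any translate of $b$, there is a square of side $\delta/3$ on which
both $b$ and this translate are nonzero.
\item[(ii)] If $\|\tau\|\ge\delta/4$, there is a square of side $\delta/5$, with
centre on the line $X+Y=\tau$, on which $b\ne0$, $X\ne0,\alpha$ and
$Y\ne0,-\alpha'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $I=[0,\alpha)$ and $J=[-\alpha',0)$, with translates $I'$ and $J'$. If
$I\cap I'$ has length at least $\delta/3$, take the square in the product of
$I\cap I'$ and the complement of $J\cup J'$. Argue symmetrically if $J\cap J'$ has
length at least $\delta/3$. Otherwise take it in
$(I\setminus I')\times(J'\setminus J)$.

(ii) The set $(0,\alpha)\setminus[\tau,\tau+\alpha']$ contains an arc of length
greater than $\delta/5$. Its midpoint serves as the $X$-coordinate of the centre.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

Let $K=C_0/\delta$, where $C_0$ is a sufficiently large absolute constant. We
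assume that
\begin{align}
&\delta\le\alpha,\gamma\le1/2-\delta,\quad\|r/p\|\ge\delta,\label{eq:T1}\\
&\|h\alpha\|,\ \|h\gamma\|\ge\delta^2\qquad(1\le h\le K),\label{eq:T2}\\
&\|k\alpha+hr/p\|\ge\delta^5\qquad(|k|\le K,\ 1\le|h|\le2K^3),\label{eq:T3}\\
&\|h(qr)_p^*/p\|\ge\delta^9\qquad(1\le h\le\delta^{-8}).\label{eq:T4}
\end{align}
These conditions depend only on $q$ and $r$ modulo $p$. Summing over $h$ and $k$,
we see that each of them fails for $O(\delta p^2)$ pairs of classes. So it is
enough to derive a contradiction from~\eqref{eq:T1}--\eqref{eq:T4} and the
flatness of $\Phi_n$.

We first find integers at which $D\ne0$. If $r_0\equiv\iota w\pmod{pq}$ for some
$|w|<p$, put $N=|w|$, and put $\rho=0$ or $\rho=r_0$ according as $w>0$ or $w<0$.
If there is no such $w$, put $N=p$ and $\rho=0$. By~\eqref{eq:T1}, we have
$N\ge\delta p$. Two sources of opposite signs are congruent modulo $pq$ only if
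$w$ exists and they are $\iota(m+w)$ and $\iota m+r_0$, or the translates of these
by $q_0$. Hence Lemma~\ref{lem:diff} gives
\begin{equation}
\label{eq:nodes}
D(\iota m+\rho)\ne0,\qquad D(\iota m+\rho+q_0)\ne0\qquad(0\le m<N).
\end{equation}
We also note that
\begin{equation}
\label{eq:plane}
X(\iota m)+Y(\iota m)+Z(\iota m)=O(p^{-2})\qquad(0\le m<p).
\end{equation}

\subsubsection*{Case 1}
Assume that every square of side $\delta/1000$ contains a point
$(Y(\iota m),Z(\iota m))$ with $1\le m<N$. By~\eqref{eq:plane}, every square of
side $\delta/400$ then contains a point $(X(\iota m),Y(\iota m))$ with $1\le m<N$.

We claim that $Z(t_-)\in\cI_-$ for some $t_-\in\cT_k$ with $1\le k<p$. This is
clear if $\omega'\ge\delta/2$. Otherwise $\cI_-=(-\omega',0)$, and we write
$Z(\iota)=(\kappa-\omega')/p$ with $\kappa\in\Z$. If $p\mid\kappa$, take
$t_-=\iota$. If not, choose $k$ with $\kappa k/p\equiv\gamma\pmod1$ and take
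$t_-=\iota k+q_0$. Then $Z(t_-)=\gamma-\gamma'-k\omega'/p$ lies in $\cI_-$, since
$|\gamma-\gamma'|=1/(pr)<\omega'/p$.

By Lemma~\ref{lem:geom}(i), we have $b(g)\,b(g-t_-)\ne0$ whenever $(X(g),Y(g))$
lies in a certain square of side $\delta/3$. Deleting six lines in each direction
leaves a square of side $\delta/21$. So by~\eqref{eq:nodes}, there is a node
$g=\iota m+\rho$ which is met by $t_-$ and has $b(g)\ne0$.

Next choose $z\in\cI_+$, at distance at least $\delta/10$ from the endpoints, such
that $\tau=X(g)+Y(g)+z$ satisfies $\|\tau\|\ge\delta/4$. Let $(X_0,Y_0)$ be the
centre of the square in Lemma~\ref{lem:geom}(ii). Choose $t_+=\iota m'$, with
$1\le m'<N$, such that $(Y(t_+),Z(t_+))$ is within $\delta/1000$ of
$(Y(g)-Y_0,z)$. By~\eqref{eq:plane}, $t_+$ meets $g$, and $Z(t_+)\in\cI_+$.
Lemma~\ref{lem:node} now gives $0=\Delta_+(g)=b(g)$, a contradiction.

\subsubsection*{Reduction of the remaining cases}
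If Case~1 does not hold, then Lemma~\ref{lem:Weyl} gives integers $|k|,|l|\le K$,
not both zero, with
$$
|S_N|\ge N/K^2,\qquad\text{where}\quad S_N=\sum_{0\le m<N}\e(m\zeta)
$$
and $\zeta\ne0$ is the representative of $kY(\iota)+lZ(\iota)$ in $(-1/2,1/2)$.
Put $\nu=p\zeta$. Since $|S_N|\le1/|\zeta|$, we have $|\nu|\le K^3$. We claim that
\begin{equation}
\label{eq:nu}
|\nu|\le1/2\qquad\text{or}\qquad\|\nu\|\gg\delta^5.
\end{equation}
If $N=p$, this follows from $|S_p|=|\sin\pi\nu|/|\sin\pi\zeta|$. If $N=|w|$, then
$Y(\iota w)=-\alpha'$ and $Z(\iota w)=O(p^{-2})$, so
$w\zeta\equiv-k\alpha+O(Kp^{-2})\pmod1$. With $h$ the integer nearest to $\nu$,
we get
$$
\|k\alpha+hw/p\|\le\|\nu\|+O(Kp^{-2}).
$$
As $w\equiv\pm r\pmod p$, the claim follows from~\eqref{eq:T3}. In particular,
\begin{equation}
\label{eq:large}
\|\nu\|\gg\delta^8|\nu|\mand|S_p|\gg\delta^8p=\delta^{-12}.
\end{equation}

Suppose that $kl\ne0$. We evaluate~\eqref{eq:Phi} at the $qr$th root of unity
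$\vartheta=\e(kY(1)+lZ(1))$. By flatness,
$$
pqr\ge|\Phi_n(\vartheta)|
=p\,|S_p|\,\frac{|\sin(\pi k\alpha')\sin(\pi l\gamma')|}{|\sin(\pi k/q)\sin(\pi l/r)|}.
$$
By~\eqref{eq:T2}, this gives $|S_p|\ll K^2\delta^{-4}\ll\delta^{-6}$, contrary
to~\eqref{eq:large}.

So, after a change of sign, $(k,l)$ is $(0,h)$ or $(h,0)$ with $1\le h\le K$.
Correspondingly, $h\omega'\equiv-\nu$ or $h\omega\equiv\nu\pmod1$. Therefore
$$
\omega\asymp\omega'\gg\delta\|\nu\|\gg\delta^9|\nu|.
$$
If the right side of the congruence is negative and $|\nu|\le1/2$, then the left
side is at least $1/2$. Together with~\eqref{eq:nu}, this shows that
\begin{equation}
\label{eq:omega}
\omega\gg\delta^6\qquad\text{if $k=0$ and $\zeta>0$, or if $l=0$ and $\zeta<0$.}
\end{equation}

Put $M=\lceil\delta^{-9}\rceil$ and $m_i=\iota hi$ for $1\le i\le3M$. Then
$hi<N$, so~\eqref{eq:nodes} applies to these numbers. Also
$|i\zeta|\ll\delta^{11}|\nu|$, whence
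\begin{equation}
\label{eq:drift}
|i\zeta|\ll\min\{\delta^2\omega,\ \delta^8\}.
\end{equation}
By Dirichlet's approximation theorem, $X(\iota h)$ is at distance less than
$1/(dM)$ from a reduced fraction with denominator $d\le M$. By~\eqref{eq:T4}, we
have $hd>\delta^{-8}$, so $d\gg\delta^{-7}$. Hence the points $X(m_i)$ are
$O(\delta^7)$-dense in $\R/\Z$ when $i$ runs through any $M$ consecutive values.

\subsubsection*{Case 2}
Assume that $k=0$, so that $Z(m_i)=i\zeta$. Say that a set of integers
{\it fills\/} a line $X+Y=\tau$ if its points $(X,Y)$ lie within $O(\delta^7)$ of
the line and are $O(\delta^7)$-dense along it. By~\eqref{eq:plane}
and~\eqref{eq:drift}, the numbers $m_i$ fill $X+Y=0$, and so do the numbers
$m_i+\rho$.

Let $\zeta>0$. The numbers $m_i+\rho+q_0$ fill $X+Y=\gamma$. On this line,
$\Delta_+=1$ near the open segment
$$
\begin{cases}
0<X<\min\{\alpha,\gamma\}&\text{if }\omega\ge\gamma,\\
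\max\{0,\omega-\alpha'\}<Y<\omega&\text{if }\omega<\gamma.
\end{cases}
$$
By~\eqref{eq:omega}, the segment has length $\gg\delta^6$. Take a point on it at
distance $\gg\delta^6$ from the eight lines in the definition of a node.
Approximating this point, we obtain a node $g=m_i+\rho+q_0$ with $\Delta_+(g)=1$.
The numbers $g-m_{i'}$ also fill $X+Y=\gamma$, so by Lemma~\ref{lem:geom}(ii) some
$t=m_{i'}$ meets $g$. Since $Z(t)=i'\zeta\in\cI_+$, this contradicts
Lemma~\ref{lem:node}.

Let $\zeta<0$. Put $\tau=-\gamma-\omega$, so that $\|\tau\|\ge\delta$. By
Lemma~\ref{lem:geom}(ii), there is a node $g=m_i+\rho$ with $b(g-p_0-q_0)\ne0$ and
with $X(g)$ at distance $\gg\delta$ from $0$ and $\alpha$. We have
$X(g)=-Y(g)+O(\delta^7)$, $\omega<1/2$ and $\gamma\le1/2-\delta$. So $u_1=1$
implies $X(g)\notin[0,\gamma)$, and $u_2=1$ implies
$X(g)\notin[\alpha,\alpha+\gamma)$. Thus $\Delta_+(g)=0$.

The numbers $t=p_0+q_0-m_{i'}\in\cT_{p-hi'}$ satisfy $Z(t)\in\cI_0$
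by~\eqref{eq:drift}, and the differences $g-t$ fill $X+Y=\tau$. By
Lemma~\ref{lem:geom}(ii), one such $t$ meets $g$. This again contradicts
Lemma~\ref{lem:node}.

\subsubsection*{Case 3}
Assume that $l=0$, so that $Y(m_i)=i\zeta$ and $Z(m_i)=-X(m_i)+O(\delta^8)$. We
use nodes $g=m_i+\rho$ with $M<i\le2M$. The values $Y(m_i)$ are distinct, so such
a node can be found with $X(g)$ in any prescribed arc of length $\delta$.

We claim that for any such $g$ and any arc $\cJ$ of length $\gg\delta^6$, some $t$
with $Z(t)\in\cJ$ meets $g$. Choose a subarc of $\cJ$, of length $\gg\delta^6$, on
which $X(g)+Z$ stays at distance $\gg\delta^6$ from $0$ and $\alpha$. There are
$t=m_{i'}$ with $Z(t)$ in this subarc both for $i'\le M$ and for $i'>2M$, and they
give the same value of $\one_{[0,\alpha)}(X(g-t))$. On the other hand,
$$
Y(g-t)=Y(\rho)+(i-i')\zeta,
$$
and $Y(\rho)$ is an endpoint of $[-\alpha',0)$. So by~\eqref{eq:drift}, $Y(g-t)$
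lies strictly inside this arc for one choice of $t$ and strictly outside it for
the other. One of the two choices therefore meets $g$.

Let $\zeta>0$. If $\rho=0$, then $u_1=1$, and we take
$0<X(g)<\min\{\alpha,\gamma\}$. If $\rho=r_0$, then $u_1=0$ and $u_2=1$, and we
take $\alpha<X(g)<\alpha+\gamma$. In both cases $\Delta_+(g)\ne0$. The claim with
$\cJ=\cI_+$ then contradicts Lemma~\ref{lem:node}.

Let $\zeta<0$. Then $\one_{[-\alpha',0)}(Y(g))$ does not depend on $i$, so we can
choose $g$ with $b(g)\ne0$. By~\eqref{eq:omega}, the claim applies to both $\cI_+$
and $\cI_-$. Lemma~\ref{lem:node} gives $0=\Delta_+(g)=b(g)$, and this
contradiction completes the proof. \qed

\section{Recapitulation of the results obtained}
\label{recap}

Concerning Kaplan's conjecture~\eqref{eq:Kap}, we have shown the following.
\begin{itemize}
\item It holds for all but $O(p^{39/20})$ pairs of classes of $q$ and $r$ modulo
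$p$, with no further condition on the primes (Theorem~\ref{thm:all}).
\item If $r$ is at distance at least $p$ from the multiples of $q$, then flatness
implies the explicit inequality~\eqref{eq:nec} (Theorem~\ref{thm:nec}). This
leaves $O(p\log p)$ pairs (Corollary~\ref{cor:log}), against the $4p-8$ that the
conjecture allows.
\item Both results rest on local obstructions to flatness that involve only
differences of coefficients (Lemmas~\ref{lem:cross} and~\ref{lem:node}).
\end{itemize}
The conjecture itself remains open. For large $p$, a counterexample must violate
one of~\eqref{eq:T1}--\eqref{eq:T4}, and it must also either
satisfy~\eqref{eq:nec} or violate~\eqref{eq:sep}.

\end{document}
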